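\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Instabilities and fractional diffusion]
{Which instabilities are accelerated by fractional diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how a localized perturbation of an equilibrium spreads in a
reaction-diffusion system with fractional diffusion. The solution is assumed bounded, but there is no
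comparison principle and no sign condition. If the equilibrium is linearly stable for the
reaction alone, and the reaction is analytic near it, we prove that the speed is finite,
even in the presence of a Turing instability. If it is linearly unstable for the reaction,
the front is generically exponential in time, with an exponent that ignores the Turing modes.
In that case we find the profile of the front and, under a stability condition on an ODE,
the pattern selected in its wake.
\end{abstract}

\maketitle

\section{Introduction}

Consider a reaction term
\begin{equation}\label{nonl}
F\in C^\infty(\R^m;\R^m),\qquad F(0)=0,
\end{equation}
put $J=DF(0)$, and let $\lambda$ be the largest real part of an eigenvalue of $J$.
We ask how fast the equilibrium $u=0$ is invaded by the solution of
\begin{equation}\label{N}
\left\{\begin{array}{rcll}
u_t+Au&=&F(u)&\quad\text{in }(0,+\infty)\times\R^n,\\
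u(0,\cdot)&=&u_0&\quad\text{in }\R^n,\qquad u_0\in C_c^\infty(\R^n;\R^m),
\end{array}\right.
\end{equation}
and what is left behind the front. The model case is $A=\diag(d_i(-\Delta)^\alpha)$ with
$\alpha\in(0,1)$. We call the ODE $U'=F(U)$ the \emph{kinetics}.

For the Fisher-KPP equation the answer is due to Cabr\'e and Roquejoffre.

\begin{theorem}[\cite{CR}]\label{CRthm}
Let $m=1$ and $A=(-\Delta)^\alpha$. Suppose that $F$ is concave on $[0,1]$, $F(1)=0$,
$F'(1)<0<F'(0)$, and $0\le u_0\le1$, $u_0\not\equiv0$. As $t\to+\infty$,
\begin{enumerate}
\item[a)] $u\to0$ uniformly in $\{|x|\ge e^{\sigma t}\}$ when $\sigma>F'(0)/(n+2\alpha)$;
\item[b)] $u\to1$ uniformly in $\{|x|\le e^{\sigma t}\}$ when $\sigma<F'(0)/(n+2\alpha)$.
\end{enumerate}
\end{theorem}

The level sets were then located up to a constant factor by Cabr\'e, Coulon, and
Roquejoffre \cite{CCR}, and up to a factor $1+o(1)$ by Roquejoffre and Tarfulea \cite{RT}.
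See Hu \cite{Hu} for convolution kernels. The work closest to ours is that of Coulon and
Yangari \cite{CY}, who obtained the rate $e^{\lambda t/(n+2\alpha)}$ for cooperative systems with a
sublinear reaction. A prey-predator model is treated in \cite{ChY}. All of these results concern
nonnegative solutions and rest on comparison principles.

Most systems that display invasion have no comparison principle. For them, predicting the speed
and the state in the wake is the \emph{front selection problem}; see the
reviews \cite{vS,AHS}. With local diffusion it is the subject of the marginal stability
conjecture, which Avery and Scheel \cite{AS} and Avery \cite{Av} proved for rigidly propagating
pulled fronts, under spectral hypotheses on the front. With fractional diffusion, oscillatory
and Turing instabilities have been studied by formal and numerical methods \cite{GMV,NNG,RGSS}.
To our knowledge the selection problem for them has remained open, including the basic
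question of whether the front accelerates. This is the problem that we address.

We allow cross-diffusion, several orders, and immobile species:
\begin{equation}\label{defA}
A=\diag\big(D_1(-\Delta)^{\alpha_1},\dots,D_q(-\Delta)^{\alpha_q}\big),\qquad
\alpha_j\in(0,1],\qquad \alpha:=\min_j\alpha_j<1 .
\end{equation}
Each $D_j$ is a real square matrix. Either all its eigenvalues have positive real part,
or $D_j=0$, in which case we set $\alpha_j=1$. We write $p=n+2\alpha$.
Throughout the paper the solution is assumed global and bounded,
\begin{equation}\label{bdd}
|u|\le M\quad\text{in }[0,+\infty)\times\R^n .
\end{equation}
Thus we may cut $F$ off outside a large ball, and from now on $F$ has compact support.

Linearizing \eqref{N} at $0$, the Fourier mode $\xi$ evolves by the matrix
$J-\diag(|\xi|^{2\alpha_j}D_j)$. Let $\lambda_{\max}\ge\lambda$ be the supremum over $\xi$ of its
growth rate. One has $\lambda_{\max}=\lambda$ for cooperative systems, while a Turing instability
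is the case $\lambda<0<\lambda_{\max}$. Long jumps carry a perturbation of size $|x|^{-p}$ to the point $x$,
and perturbations can grow like $e^{\lambda_{\max}t}$. This suggests a front at
$|x|\approx e^{\lambda_{\max}t/p}$. Our first result shows that the guess is wrong:
Turing fronts do not accelerate at all.

\begin{theorem}\label{TUR}
Assume \eqref{nonl}, \eqref{defA}, and \eqref{bdd}. Suppose that $\lambda<0$ and that $F$ is real analytic
near $0$. Then there exist $V$, depending only on $n$, $A$, $F$, and $M$, and a constant $C$ such that
$$
|u(t,x)|\le C\big(1+(|x|-Vt)_+\big)^{-\alpha/2}\qquad\text{for all }t\ge0,\ x\in\R^n.
$$
In particular, $u\to0$ uniformly in $\{|x|\ge V't\}$ for every $V'>V$.
\end{theorem}

The linear order cannot be improved under these hypotheses, since scalar bistable equations do spread
linearly \cite{GZ,ZZ}.

To state the result for $\lambda>0$, let $E\subset\R^m$ be the spectral subspace of $J$ for
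the eigenvalues with real part $\lambda$, and $\Pi$ the spectral projection onto $E$. For
each $z\in E$ the kinetics has exactly one solution that equals $e^{tJ}z+O(e^{3\lambda t/2})$ as
$t\to-\infty$; see Lemma~\ref{PHI}. We call $\Phi(z)$ its value at $t=0$, so that $\Phi$
parametrizes the strong unstable manifold of $0$. Let $C_{n,\alpha}$ be the constant in the singular integral for
$(-\Delta)^\alpha$. Let $\Gamma$ be the block diagonal matrix with blocks $C_{n,\alpha}D_j$ if $\alpha_j=\alpha$, and
$0$ otherwise. Set
\begin{equation}\label{defc}
S(t)=\int_{\R^n}u(t,x)\,dx,\qquad c=\int_0^\infty e^{-sJ}\,\Pi\,\Gamma S(s)\,ds\in E .
\end{equation}

\begin{theorem}\label{EXP}
Assume \eqref{nonl}, \eqref{defA}, and \eqref{bdd}, and let $\sigma_*=\max(\lambda,0)/p$.
\begin{enumerate}
\item[a)] If $\sigma>\sigma_*$, then $u\to0$ uniformly in $\{|x|\ge e^{\sigma t}\}$ as $t\to+\infty$.
\item[b)] If $\lambda>0$, the integral defining $c$ converges, and there exist
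$\sigma_1\in(0,\sigma_*)$, $\delta>0$, and $C$ such that
\begin{equation}\label{profile}
\big|u(t,x)-\Phi\big(|x|^{-p}e^{tJ}c\big)\big|\le C|x|^{-\delta}
\qquad\text{for all }t\ge0,\ |x|\ge e^{\sigma_1t}.
\end{equation}
\end{enumerate}
\end{theorem}

The dominant eigenvalues may be complex or multiple, and $\lambda_{\max}$ may exceed $\lambda$.
Since $\Phi(z)=z+O(|z|^2)$, estimate \eqref{profile} locates the front whenever $c\neq0$. For each small
$h>0$ and all large $t$, the radius $\sup\{|x|:|u(t,x)|\ge h\}$ is comparable to
$$
|e^{tJ}c|^{1/p}\asymp t^{k/p}e^{\sigma_*t},
$$
where $k\ge0$ is an integer that vanishes if $J|_E$ has no Jordan blocks.

The same formula describes the wake on every exponential scale, provided the kinetics
does not separate orbits there. Let $\varphi_\tau$ be the flow of the kinetics, and let
$Z=\{re^{tJ}c: r>0,\ t\ge0\}$. The condition is
\begin{equation}\label{W}
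\sup\big\{e^{-\eps\tau}|D\varphi_\tau(\Phi(z))|:\ \tau\ge0,\ z\in Z,\ |z|\ge1\big\}<\infty
\quad\text{for every }\eps>0 .
\end{equation}

\begin{theorem}\label{WAKE}
In Theorem~\ref{EXP}{\rm\,b)}, suppose that $c\ne0$ and that \eqref{W} holds.
Then \eqref{profile} holds for every $\sigma_1>0$, with $C$ depending on $\sigma_1$.
\end{theorem}

Condition \eqref{W} does not involve $A$. It holds for instance if $\dim E=1$ and the invading orbit tends to a stable
equilibrium or limit cycle of the kinetics (Remark~\ref{checkW}). That state is then selected
even when it is unstable for the PDE.

The next result shows that $c\neq0$ is the rule. With $\la x\ra=(1+|x|^2)^{1/2}$, let $X$ be the Fr\'echet space of smooth functions with finite seminorms
$$
[f]_0=\sup\la x\ra^{p}|f(x)|,\qquad [f]_k=\sup\la x\ra^{k/2}|\nabla^kf(x)|\quad(k\ge1).
$$

\begin{proposition}\label{GEN}
Let $\lambda>0$ and $\Pi\Gamma\ne0$. Let $\mathcal U\subset X$ be an open set of data
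whose solutions all satisfy \eqref{bdd}. Then $c\ne0$ on a relatively open and dense subset of
$\mathcal U\cap C_c^\infty$.
\end{proposition}

The hypothesis $\Pi\Gamma\neq0$ is automatic if all $\alpha_j$ are equal. In that case, for analytic kinetics
with $\lambda\ne0$ and for generic data, \emph{the invasion accelerates if and only if the kinetics is unstable}.

Here are two examples. In the FitzHugh-Nagumo system
$$
v_t+d_0(-\Delta)^\alpha v=av-v^3-2w,\qquad w_t+(-\Delta)^\alpha w=2v-2w,
$$
large squares are invariant, so \eqref{bdd} holds. For $a>0$ and small $d_0>0$, some modes grow at a rate close to $a$.
If $a=1$, then $\lambda=-1/2$ and the speed is finite. If $a=3$, then $\lambda=2$ and the exponent is generically $2/p$,
although modes growing almost like $e^{3t}$ are present.

For the fractional complex Ginzburg-Landau equation \cite{NNG},
\begin{equation}\label{CGL}
\psi_t+(1+ib)(-\Delta)^\alpha\psi=(1+i\omega_0)\psi-(1+i\gamma)|\psi|^2\psi,
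\end{equation}
we have $\Phi(z)=z(1+|z|^2)^{-(1+i\gamma)/2}$, and \eqref{W} holds. Hence every bounded solution with $c\ne0$ satisfies,
for some phase $\vartheta$ and all $0<\eps<\sigma<1/p$,
$$
\psi(t,x)-\exp i\big\{(\omega_0-\gamma)t+\gamma p\log|x|+\vartheta\big\}\to0
\quad\text{uniformly in }\{e^{\eps t}\le|x|\le e^{\sigma t}\}.
$$
The selected pattern is a target wave with local wavenumber $\gamma p/|x|$, on either side of the
Benjamin-Feir threshold. When $b=0$ all solutions are bounded, because large discs are invariant.

Some questions are left open. We do not compute the speed in Theorem~\ref{TUR}.
If $\lambda=0$, or if $\lambda>0$ and $c=0$, we only bound the front from above.
Theorem~\ref{WAKE} says nothing about the subexponential core $|x|=e^{o(t)}$.

The proofs are built on the iteration of Cabr\'e and Roquejoffre \cite[Lemma~3.1]{CR}.
They run the flow for a fixed time, replace the outcome by a truncated profile of the
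initial form with a larger radius, and start again. We use this scheme to obtain upper bounds.
The profile that is reproduced at each step must now control the regularity of $u$ as well as its size.
Indeed, far from the invaded region $u$ varies slowly in $x$. It therefore contains almost no Turing modes, and it follows the kinetics.
This fact replaces the comparison principle.

For Theorem~\ref{TUR} the profile is a bound on a complex neighborhood of $\{|x|>\rho\}$ that opens like a cone,
and each step adds a constant to $\rho$. Holomorphy is propagated by a complex change of variables, in the manner of
Hunziker \cite{Hun} and Angenent \cite{An}. For Theorem~\ref{EXP} the profile is $\min(M,K\la x\ra^{-p})$, and each step multiplies $K$ by a constant.
Slow variation then comes from a bound on $\nabla^ku$ whose growth rate does not depend on $k$.
In the scalar case, the reduction to an ODE behind an algebraic tail is due to \cite{CCR,RT}, and a formula like
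\eqref{defc} for the tail appears in \cite{Hu}.

Section~2 contains the bounds on the kernel and the slow variation estimate. Theorem~\ref{TUR} is proved in section~3, and
Theorems~\ref{EXP} and~\ref{WAKE} in section~4. Section~5 is about the conditions $c\ne0$ and \eqref{W}.

\section{The semigroup and the nonlinear flow: bounds and slow variation}

We use Euclidean norms for vectors and operator norms for matrices. The symbol $\partial^k$ stands for any
spatial derivative of order $k$, and $|\nabla^kf|$ is the largest of the $|\partial^kf|$. Let $\Lambda=\sup|DF|$.
Fix a smooth radial cutoff $0\le\chi\le1$, equal to $1$ in $B_1$ and supported in $B_2$, and put $\chi_r=\chi(\cdot/r)$.

In this section and in Lemma~\ref{UP} we allow any $u_0\in X$. The constants there depend on $u_0$ only through $M$ and
bounds on finitely many seminorms $[u_0]_k$.

\subsection{The kernel}

The semigroup $e^{-tA}$ is convolution with a block diagonal measure $P_t$. The block $P_t^j$ has Fourier transform
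$e^{-t|\xi|^{2\alpha_j}D_j}$, and it is a Dirac mass if $D_j=0$.

\begin{lemma}\label{KER}
There exists $\kappa\in(0,1/4)$ such that, if $D_j\ne0$, then $P_t^j$ extends holomorphically to the cone
$\{z\in\C^n:|\im z|<2\kappa|\re z|\}$ and satisfies there
\begin{equation}\label{kerbd}
|P^j_t(z)|\le Ct\,\big(t^{\frac1{2\alpha_j}}+|\re z|\big)^{-n-2\alpha_j}\qquad\text{for all }t>0.
\end{equation}
\end{lemma}

\begin{proof}
By scaling we take $t=1$. Write $a=\alpha_j$. For a complex matrix $D$ with spectrum in the open right half-plane, let
$g_D(|x|)$ be the inverse Fourier transform of $e^{-|\xi|^{2a}D}$. The function $e^{-|\xi|^{2a}D}-\chi(\xi)I$ has derivatives of order $k$ bounded by
$C_{k,N}|\xi|^{2a-k}(1+|\xi|)^{-N}$ for every $N$. Its dyadic piece at $|\xi|\approx2^l$ therefore contributes at most
$$
C_N\,2^{l(n+2a)}(1+2^l)^{-N}(1+2^l|x|)^{-N}.
$$
Summing over $l\in\mathbb Z$ gives $|g_D(r)|\le C(1+r)^{-n-2a}$, locally uniformly in $D$.

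For real $\tau$ we have $g_D(e^\tau r)=e^{-n\tau}g_{e^{-2a\tau}D}(r)$. The right side is holomorphic in $\tau$ in a strip around
the real axis. Hence $g_D$ extends to a sector around $(0,\infty)$, with the same bound. If $\kappa$ is small and $z$ is in the cone, then
$\sqrt{z\cdot z}$ lies in that sector and its modulus is comparable to $|\re z|$. The extension is $g_{D_j}(\sqrt{z\cdot z})$.
\end{proof}

Let $q_t$ be the positive measure on $\R^n$ obtained by adding $\delta_0$ to the right sides of \eqref{kerbd}, summed over $j$.
It dominates $P_t$. For $0<t\le T$ and $r\ge1$,
\begin{equation}\label{q}
\int\la x\ra^{\alpha}dq_t\le C_T,\qquad q_t(\{|x|>r\})\le C_Tr^{-2\alpha},\qquad
q_t*\la\cdot\ra^{-p}\le C_T\la\cdot\ra^{-p}.
\end{equation}
For the last bound at a point $x$, integrate separately over $|y|\le|x|/2$ and $|y|>|x|/2$.
Cauchy's estimates give $|\nabla^kP_t(x)|\le C_k|x|^{-p-k}$ for $t\le1\le|x|$. Consequently,
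\begin{equation}\label{far}
\big\|\nabla^k\big((1-\chi_\ell)P_t\big)\big\|_{L^1}\le C_k\ell^{-k}\qquad\text{for }0<t\le1\le\ell.
\end{equation}

\subsection{The nonlinear problem}

The solution is given by Duhamel's formula
\begin{equation}\label{Duh}
u(t_0+s)=P_s*u(t_0)+\int_0^sP_{s-r}*F(u(t_0+r))\,dr.
\end{equation}
The semigroup is strongly continuous on the spaces of functions with $k$ bounded and uniformly continuous derivatives.
By the standard theory \cite[section~6.1]{Pa}, $u$ is $C^1$ in time with values in each of these spaces, and \eqref{N} holds pointwise.

Let $\omega>0$ be a weight with $q_s*\omega\le C\omega$ for $s\le T$. Since $|F(u)|\le\Lambda|u|$,
Gronwall's lemma applied to $\sup|u|/(\omega+\eps)$, with $\eps\downarrow0$, gives
\begin{equation}\label{crude}
|u(t_0,\cdot)|\le\omega\quad\Longrightarrow\quad|u(t_0+s,\cdot)|\le C_1\omega\quad\text{for }0\le s\le T.
\end{equation}
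Here $C_1\geq1$ depends only on $C$, $T$, $A$, and $\Lambda$.

We recall the Landau-Kolmogorov inequality. If $0<j<k$ and $o=\osc_{B_r(y)}f$, then
\begin{equation}\label{LK}
|\nabla^jf(y)|\le C_k\,o^{1-j/k}\Big(\sup_{B_r(y)}|\nabla^kf|+o\,r^{-k}\Big)^{j/k}.
\end{equation}
By the chain rule, $\partial^kF(u)=DF(u)\partial^ku+Q$. Each term of $Q$ is a bounded function times a product of at least
two derivatives of $u$, whose orders add up to $k$. Apply \eqref{LK} to each factor, and use that $o=\osc_{B_r(y)}u\le2M$. We find
\begin{equation}\label{tame}
|Q(y)|\le C_k\,o\,\Big(\sup_{B_r(y)}|\nabla^ku|+r^{-k}\Big).
\end{equation}
Letting $r\to\infty$ and using \eqref{Duh}, we obtain the rough bound
\begin{equation}\label{rough}
\|\nabla^ku(t)\|_{L^\infty}+\|Q(t)\|_{L^\infty}\le C_ke^{C_kt}.
\end{equation}

\subsection{Slow variation far from the origin}

Given $x$ with $R=|x|$ large, we set
$$
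\ell=R^{1/2},\qquad \mathcal B_x=B_{R^{3/4}}(x),\qquad O_x(t)=\osc_{\mathcal B_x}u(t,\cdot).
$$
The essential feature of the next lemma is that $\Lambda_*$ does not depend on $k$.

\begin{lemma}\label{DER}
There exists $\Lambda_*$ with the following property. For every $k\ge1$ and $L>0$ there exist $C_k$ and $R_0$ such that,
if $R\ge R_0$ and $0\le t\le L\log R$, then
$$
\sup_{B_{3\ell}(x)}|\nabla^ku(t,\cdot)|\le C_k\,\ell^{-k}\exp\Big(\Lambda_*t+C_k\int_0^tO_x(s)\,ds\Big).
$$
\end{lemma}

\begin{proof}
Let $N(t)=\sup_ye^{-|y-x|/\ell}|\nabla^ku(t,y)|$. Considering $|y|\ge R/2$ and $|y|<R/2$ separately, we see that $N(0)\le C_k\ell^{-k}$.

If $|y-x|\le R^{3/4}/2$, we use \eqref{tame} with $r=\ell$. For the other $y$, the weight is at most $e^{-R^{1/4}/2}$,
while \eqref{rough} is at most a power of $R$. Thus, for $R\ge R_0$ and $s\le L\log R$,
$$
\sup_ye^{-|y-x|/\ell}|\nabla^kF(u)(s,y)|\le\big(\Lambda+C_kO_x(s)\big)N(s)+C_k\ell^{-k}.
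$$

Let $j$ be an integer and $t\in[j,j+1]$. In \eqref{Duh} with $t_0=j$, split the kernel as $\chi_\ell P+(1-\chi_\ell)P$.
For the second part we put all the derivatives on the kernel. By \eqref{far} and \eqref{bdd}, it contributes at most $C_k\ell^{-k}$.
The first part is supported in $B_{2\ell}$. Its norm on the weighted space is therefore at most $B:=e^2\sup_{s\le1}q_s(\R^n)$,
which does not depend on $k$. Hence
$$
N(t)\le BN(j)+C_k\ell^{-k}+B\int_j^t\big(\Lambda+C_kO_x(s)\big)N(s)\,ds.
$$
By Gronwall's lemma, $\widetilde N=N+C_k\ell^{-k}$ satisfies
$$
\widetilde N(t)\le2B\,\widetilde N(j)\exp\Big(B\Lambda+BC_k\int_j^tO_x\Big).
$$
Iterating in $j$ gives the lemma, with $\Lambda_*=B\Lambda+\log(2B)$.
\end{proof}

We deduce that the diffusion is small at $x$, and that it acts there only through the total mass $S(t)$.
Let $\delta_0$ be the least of $\alpha/2$ and the numbers $2(\alpha_j-\alpha)$ with $\alpha_j\ne\alpha$.

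\begin{proposition}\label{SLOW}
For every $L>0$ there exist $\eta>0$, $R_0$, and $C$ such that the following holds. Suppose that
\begin{equation}\label{osc}
R\ge R_0,\qquad0\le t\le L\log R,\qquad\int_0^tO_x(s)\,ds\le\eta\log R.
\end{equation}
Then:

{\rm a)} $|Au(t,x)|\le CR^{-\alpha/2}$.

{\rm b)} If also $|u(t,\cdot)|\le N\la\cdot\ra^{-p}$ with $N\ge1$, then
$$
\big|Au(t,x)+R^{-p}\,\Gamma S(t)\big|\le CNR^{-p-\delta_0}\qquad\text{and}\qquad|S(t)|\le CN^{n/p}.
$$
\end{proposition}

\begin{proof}
Put $a=\sup_{\mathcal B_x}|u(t,\cdot)|+R^{-p}$. Choose $k\ge3$ so large that $\frac2k(\Lambda_*L+1+p)\le\frac\alpha2$, and then
take $\eta=1/C_k$. Lemma~\ref{DER} gives $|\nabla^ku|\le C\ell^{-k}R^{\Lambda_*L+1}$ in $B_{3\ell}(x)$.
Since $a^{-2/k}\le R^{2p/k}$, inequality \eqref{LK} yields
$$
|\nabla^2u(t,\cdot)|\le Ca\,\ell^{-2}R^{\alpha/2}\quad\text{in }B_{2\ell}(x).
$$
Let $H(y)$ be the block diagonal matrix with blocks $(1-\chi_\ell(y))C_{n,\alpha_j}|y|^{-n-2\alpha_j}D_j$ if $\alpha_j<1$, and $0$ otherwise.
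Then $|H(y)|\le C|y|^{-p}$ and $\|H\|_{L^1}\le C\ell^{-2\alpha}=CR^{-\alpha}$. In the singular integrals defining $A$, we use Taylor's formula on the support
of the even function $\chi_\ell$. This gives
\begin{equation}\label{near}
|Au+H*u|(t,x)\le C\ell^{2-2\alpha}\sup_{B_{2\ell}(x)}|\nabla^2u|+C\ell^{-2\alpha}a\le CaR^{-\alpha/2}.
\end{equation}
Part a) follows, since $|u|\le M$.

In b) we have $a\le CNR^{-p}$, so it remains to compare $H*u$ with $R^{-p}\Gamma S$.
For $|y|\le\ell$ we have $H(x-y)=R^{-p}\Gamma+O(R^{-p-\delta_0})$. The integral of $|u|$ over $|y|>\ell$ is at most $CNR^{-\alpha}$, and
$|H(x-y)|\le CR^{-p}$ for $|y|\le R/2$. The region $|y|>R/2$ contributes at most $CNR^{-p}\|H\|_{L^1}$ to $H*u$.
Together these prove the first bound. The second follows by integrating $\min(M,N\la y\ra^{-p})$.
\end{proof}

\section{Stable kinetics}

In this section $\lambda<0$, and $F$ extends holomorphically to a neighborhood of $\{v\in\C^m:|v|\le r_0\}$.
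Fix $T>0$ with $|e^{TJ}|\le1/2$. For $\rho\ge0$ let $d_\rho(x)=(|x|-\rho)_+$ and
$$
\Omega_\rho=\big\{x+\theta\,d_\rho(x):\ x\in\R^n,\ |x|>\rho,\ \theta\in\C^n,\ |\theta|<\kappa\big\}.
$$
This set is a union of complex balls with real centers, and its real points form $\{|x|>\rho\}$.
When two such balls meet, their intersection is convex and contains a real open set. Hence holomorphic extensions of a function to the separate
balls define a single function on $\Omega_\rho$. Note also that
\begin{equation}\label{margin}
z\in\Omega_{\rho+R}\quad\Longrightarrow\quad\{\zeta\in\C^n:|\zeta-z|<\kappa R\}\subset\Omega_\rho .
\end{equation}

Theorem~\ref{TUR} will follow by iterating the next lemma.

\begin{lemma}\label{STEP}
There exist positive constants $\eta$, $W$, and $C$, depending only on $n$, $A$, $F$, and $M$, with the following property.
Suppose that $u(t_0,\cdot)$ extends holomorphically to $\Omega_\rho$, with $|u(t_0,\cdot)|\le\eta$ there. Then:

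{\rm a)} For $0\le s\le T$, $u(t_0+s,\cdot)$ extends holomorphically to $\Omega_{\rho+W}$, and $|u(t_0+T,\cdot)|\le\eta$ there.

{\rm b)} For $R\ge0$, $z\in\Omega_{\rho+W+R}$, and $0\le s\le T$,
\begin{align*}
|u(t_0+T,z)|&\le\tfrac34|u(t_0,z)|+C(1+R)^{-\alpha/2},\\
|u(t_0+s,z)|&\le C|u(t_0,z)|+C(1+R)^{-\alpha/2}.
\end{align*}
\end{lemma}

\begin{proof}
We may take $t_0=0$. In this proof the constants $C$ do not depend on $\eta$, $M$, or $\rho$. The number $\eta\le1$ is fixed at the end.

\emph{Step 1: real points.} We have $|u(0,\cdot)|\le\omega:=\eta+M\la d_\rho\ra^{-\alpha}$ in $\R^n$.
Since $\la d_\rho(x-y)\ra^{-\alpha}\le C\la y\ra^{\alpha}\la d_\rho(x)\ra^{-\alpha}$, the first bound in \eqref{q} gives $q_s*\omega\le C\omega$ for $s\le T$.
By \eqref{crude}, $|u(s,\cdot)|\le C\omega$. Choose $W_1$ with $M\la W_1\ra^{-\alpha}\le\eta$, and put $\rho_1=\rho+W_1$. Then
\begin{equation}\label{realsmall}
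|u(r,x)|+\big(q_s*|u(r,\cdot)|\big)(x)\le C\eta\qquad\text{for }|x|\ge\rho_1\text{ and }r,s\in[0,T].
\end{equation}

\emph{Step 2: holomorphy.} Write $d=d_{\rho_1}$. For real $\theta$ with $|\theta|<\kappa$, the map $y\mapsto y+\theta d(y)$ is a bi-Lipschitz
homeomorphism of $\R^n$, with Jacobian $1+\theta\cdot\nabla d$. Changing variables in \eqref{Duh}, we find that
$v_\theta(s,x)=u(s,x+\theta d(x))$ solves
\begin{equation}\label{vtheta}
v_\theta(s)=\mathcal P^\theta_sv_\theta(0)+\int_0^s\mathcal P^\theta_{s-r}F(v_\theta(r))\,dr,
\end{equation}
where
$$
\mathcal P_s^\theta f(x)=\int P_s\big(x-y+\theta(d(x)-d(y))\big)\big(1+\theta\cdot\nabla d(y)\big)f(y)\,dy .
$$
On blocks with $D_j=0$, the operator $\mathcal P_s^\theta$ is the identity.

Now let $\theta\in\C^n$ with $|\theta|<\kappa$. Since $d$ is $1$-Lipschitz, the argument of $P_s$ lies in the cone of Lemma~\ref{KER} when $y\ne x$.
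The kernel of $\mathcal P^\theta_s$ is thus holomorphic in $\theta$ and dominated by $Cq_s(x-y)$.
The operator $\mathcal P_s^\theta$ fixes constant vectors for real $\theta$, and hence for all $\theta$.

We regard \eqref{vtheta} as an equation on $\{|x|>\rho_1\}$, with $v_\theta=u$ prescribed on $\{|x|\le\rho_1\}$.
By hypothesis, $v_\theta(0,x)$ is holomorphic in $\theta$ and bounded by $\eta$ for $|x|>\rho_1$.
By \eqref{realsmall}, the prescribed values contribute at most $C\eta$. The Picard iterates $v^{(i)}$, starting from $0$, therefore satisfy
$$
\sup_{|x|>\rho_1}|v^{(i+1)}(s)|\le C\eta+C\int_0^s\sup_{|x|>\rho_1}|v^{(i)}(r)|\,dr
$$
as long as they are bounded by $r_0$. By induction they are bounded by $C\eta e^{Cs}$, which is less than $r_0$ if $\eta$ is small.
They are holomorphic in $\theta$. They converge uniformly, because $F$ is Lipschitz on the complex ball.
For real $\theta$, uniqueness in \eqref{vtheta} shows that the limit is $u(s,x+\theta d(x))$.

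Thus $u(s,\cdot)$ extends holomorphically to $\Omega_{\rho_1}$ for $s\le T$, with $|u|\le C\eta$ there. Moreover, \eqref{vtheta} holds for
complex $\theta$ and $|x|>\rho_1$.

\emph{Step 3: the kinetics.} Let $z\in\Omega_{\rho_1+R}$ with $R$ large. We can write $z=x+\theta d(x)$ with $|\theta|<\kappa$ and $d(x)>R$.
If $|y-x|\le R^{1/2}$, then $y+\theta d(y)$ is within $2R^{1/2}$ of $z$. By \eqref{margin} and Cauchy's estimates,
$$
|v_\theta(r,y)-v_\theta(r,x)|\le CR^{-1/2}\qquad\text{for such }y.
$$
By \eqref{q}, the kernel has mass at most $CR^{-\alpha}$ in $\{|y-x|>R^{1/2}\}$. Since $\mathcal P^\theta_s$ fixes constants, \eqref{vtheta} gives
$$
u(s,z)=u(0,z)+\int_0^sF(u(r,z))\,dr+O(\epsilon),\qquad\epsilon:=(1+M)R^{-\alpha/2}.
$$
Here $|F(u)-Ju|\le C\eta|u|$. Gronwall's lemma gives first $|u(s,z)|\le C(|u(0,z)|+\epsilon)$, and then
$$
|u(T,z)-e^{TJ}u(0,z)|\le C_2\big(\eta|u(0,z)|+\epsilon\big).
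$$
We now fix $\eta$ so that in addition $C_2\eta\le1/4$. This determines $W_1$. Then we fix $R_0$ so large that Step~3 applies and $C_2\epsilon\le\eta/4$ for $R\ge R_0$.
The lemma holds with $W=W_1+R_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TUR}]
Let $u_0$ vanish in $\{|x|>\rho_0\}$, and set $\rho_j=\rho_0+jW$. The function $u_0$ extends by zero to $\Omega_{\rho_0}$.
By part a) of the lemma and induction, $u(jT,\cdot)$ is holomorphic and bounded by $\eta$ in $\Omega_{\rho_j}$ for every $j$.

Let $R\geq0$ and $|x|>\rho_{j+1}+R$. Then $x\in\Omega_{\rho_i+W+R}$ for all $i\le j$. Applying the first inequality in b) $j$ times, we get
$|u(jT,x)|\le4C(1+R)^{-\alpha/2}$. The second inequality extends this bound, with a larger constant, to all $t\in[jT,(j+1)T]$.
For such $t$ we have $\rho_{j+1}\le\rho_0+W+(W/T)t$. Together with \eqref{bdd}, this proves the theorem with $V=W/T$.
\end{proof}

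\section{Unstable kinetics}

We no longer assume that $F$ is analytic. Put $G(u)=F(u)-Ju$, so that $|G(u)|\le C|u|^2$. At a fixed point $x$, equation \eqref{N} gives
\begin{equation}\label{ODE}
u(t,x)=e^{tJ}u_0(x)+\int_0^te^{(t-s)J}\big(G(u)-Au\big)(s,x)\,ds .
\end{equation}
The first lemma holds for either sign of $\lambda$.

\begin{lemma}\label{UP}
For every $\nu>\max(\lambda,0)$ there exists $K$ such that
\begin{equation}\label{env}
|u(t,x)|\le Ke^{\nu t}\la x\ra^{-p}\qquad\text{for all }t\ge0,\ x\in\R^n.
\end{equation}
\end{lemma}

\begin{proof}
Let $K\ge\max(1,M,[u_0]_0)$ be large. The constants below do not depend on $K$ or on the integer $j$.
The bound holds at $t=0$. Suppose that it holds on $[0,j]$. By \eqref{q} and \eqref{crude}, it holds on $[0,j+1]$ with $C_1K$ in place of $K$.
We must remove the factor $C_1$.

Fix $t\le j+1$ and $x$, and let $a(s)=Ke^{\nu s}\la x\ra^{-p}$. If $a(t)\ge M$, then \eqref{env} follows from \eqref{bdd}.
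So assume that $a(t)<M$. Then $R=|x|\ge K^{1/p}/C$ and $t\le(2p/\nu)\log R$. Moreover,
$$
\int_0^tO_x(s)\,ds\le C\int_0^ta(s)\,ds\le CM/\nu .
$$
Hence \eqref{osc} holds up to time $t$, with $L=2p/\nu$, if $K$ is large. Proposition~\ref{SLOW}\,b) with $N=C_1Ke^{\nu s}$ gives
$$
|Au(s,x)|\le CR^{-p}\big(N^{n/p}+NR^{-\delta_0}\big)\le CK^{-\delta_0/p}a(s)\qquad\text{for }s\le t.
$$
We also have $|G(u)|\le Ca|u|$ at $x$, and $|e^{sJ}|\le Ce^{\nu's}$ for some $\nu'<\nu$. By \eqref{ODE}, the ratio $h(s)=|u(s,x)|/a(s)$ satisfies
$$
h(s)\le CK^{-1}+CK^{-\delta_0/p}+C\int_0^sa(r)h(r)\,dr.
$$
Since $\int_0^ta\le M/\nu$, Gronwall's lemma gives $h(t)\le CK^{-\delta_0/p}$. This is at most $1$ if $K$ is large, which completes the induction.
\end{proof}

From now on $\lambda>0$. For $\eps>0$, $t\ge0$, and $z\in E$, we have
\begin{equation}\label{expJ}
|e^{tJ}|\le C_\eps e^{(\lambda+\eps)t}\qquad\text{and}\qquad|e^{-tJ}z|\le C_\eps e^{-(\lambda-\eps)t}|z|.
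\end{equation}
We include the standard construction of $\Phi$.

\begin{lemma}\label{PHI}
The map $\Phi:E\to\R^m$ is well defined and bounded. It satisfies
$$
\varphi_t(\Phi(z))=\Phi(e^{tJ}z),\qquad|\Phi(z)-z|\le C|z|^2,\qquad|\Phi(z)|\le C|z|.
$$
\end{lemma}

\begin{proof}
By \eqref{expJ} with $\eps=\lambda/4$, the solutions of the kinetics that equal $e^{tJ}z+O(e^{3\lambda t/2})$ at $-\infty$ are exactly the solutions of
$$
U(t)=e^{tJ}z+\int_{-\infty}^te^{(t-s)J}G(U(s))\,ds
$$
that are $O(e^{3\lambda t/4})$ at $-\infty$. For $t_0$ sufficiently negative, the right side is a contraction on a ball for the norm $\sup_{t\le t_0}e^{-3\lambda t/4}|U(t)|$.
This gives existence and uniqueness, and uniqueness gives the first identity. For small $z$ we may take $t_0=0$, and then $\Phi(z)-z=O(|z|^2)$.
Finally, $\Phi$ is bounded because $F$ has compact support, so the two estimates extend to all $z$.
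\end{proof}

By Lemma~\ref{UP} and \eqref{bdd}, $|S(t)|\le C_\nu e^{n\nu t/p}$ for every $\nu>\lambda$. Since $n<p$, we can fix $\lambda_1\in(0,\lambda)$ such that
\begin{equation}\label{mass}
|S(t)|\le Ce^{\lambda_1t},
\end{equation}
and such that the eigenvalues of $J$ with real part below $\lambda$ have real part below $\lambda_1$. In particular, the integral in \eqref{defc} converges.
We can now describe the leading edge.

\begin{lemma}\label{EDGE}
Let $\nu>\lambda$. If $R=|x|$ is large and $e^{\nu t}\le R^p$, then
$$
\big|u(t,x)-R^{-p}e^{tJ}c\big|\le C_\nu R^{-p}\big(e^{\lambda_1t}+R^{-\delta_0}e^{\nu t}+R^{-p}e^{2\nu t}\big).
$$
\end{lemma}

\begin{proof}
By Lemma~\ref{UP}, $\int_0^tO_x\le C$, so \eqref{osc} holds. For $s\le t$, Proposition~\ref{SLOW}\,b) gives
$$
\big(G(u)-Au\big)(s,x)=R^{-p}\,\Gamma S(s)+O\big(R^{-p-\delta_0}e^{\nu s}+R^{-2p}e^{2\nu s}\big).
$$
We insert this in \eqref{ODE}, where $u_0(x)=0$. It remains to note that
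\begin{align*}
\int_0^te^{(t-s)J}\Gamma S(s)\,ds-e^{tJ}c={}&\int_0^te^{(t-s)J}(I-\Pi)\Gamma S(s)\,ds\\
&-\int_t^\infty e^{-(s-t)J}\Pi\Gamma S(s)\,ds .
\end{align*}
Both terms are $O(e^{\lambda_1t})$, by \eqref{mass}, \eqref{expJ}, and the choice of $\lambda_1$.
\end{proof}

Next we follow the solution through the front, and we treat the two theorems together. Let $\mu=\Lambda$ in the setting of Theorem~\ref{EXP}, and
$\mu=0$ in the setting of Theorem~\ref{WAKE}. Set
$$
\beta=\tfrac12\min\big(\delta_0,\,1-\lambda_1/\lambda\big)<\tfrac14,
$$
and fix any $L$ such that
\begin{equation}\label{defL}
L>p/\lambda\qquad\text{and}\qquad\mu\,(L-p/\lambda)\le\beta/2 .
\end{equation}
Given $x$ with $R=|x|$, define
$$
U(t)=\Phi(R^{-p}e^{tJ}c),\qquad t_1=\frac{p-\beta}{\lambda}\log R,\qquad t_2=\frac p\lambda\log R .
$$
The function $U$ solves the kinetics. We write $Y_1\lesssim Y_2$ if, for every $\eps>0$, one has $Y_1\le C_\eps R^\eps Y_2$ for all large $R$.

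Use Lemmas~\ref{UP} and~\ref{PHI} with $\nu$ arbitrarily close to $\lambda$. They give
\begin{equation}\label{early}
|u(t,y)|+|U(t)|\lesssim R^{-\beta}\qquad\text{for }t\le t_1,\ y\in\mathcal B_x .
\end{equation}
For $y\in\mathcal B_x$ we have $|y|^{-p}=R^{-p}(1+O(R^{-1/4}))$. Also, $R^{-p}e^{\lambda_1t_1}\le R^{-2\beta}$ by the choice of $\beta$.
Hence Lemma~\ref{EDGE} at the point $y$ and Lemma~\ref{PHI} give
\begin{equation}\label{match}
|u(t_1,y)-U(t_1)|\lesssim R^{-2\beta}\qquad\text{for }y\in\mathcal B_x .
\end{equation}

\begin{lemma}\label{SHAD}
Let $t_1\le\bar t\le L\log R$. Suppose that $|w'-F(w)|\lesssim R^{-2\beta}$ on $[t_1,\bar t\,]$ and that $|w(t_1)-U(t_1)|\lesssim R^{-2\beta}$.
If $R$ is large, then $|w-U|\le R^{-\beta/4}$ on $[t_1,\bar t\,]$.
\end{lemma}

\begin{proof}
Let $g(t)=e^{\lambda(t-t_1)}$ for $t\le t_2$, and $g(t)=R^\beta e^{\mu(t-t_2)}$ for $t\ge t_2$. This function is nondecreasing, and
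$1\le g\le R^{3\beta/2}$ on $[t_1,\bar t\,]$ by \eqref{defL}. We claim that $\Psi(t,s)=D\varphi_{t-s}(U(s))$ satisfies
\begin{equation}\label{Psi}
|\Psi(t,s)|\lesssim g(t)/g(s)\qquad\text{for }t_1\le s\le t\le\bar t.
\end{equation}
Fix a small $\eps>0$ and divide time into three intervals.

Up to $t'=\frac p{\lambda+\eps}\log R$ we have $|DF(U)-J|\le C_\eps R^{-p}e^{(\lambda+\eps)t}$, whose integral is bounded.
Hence $|\Psi(t,s)|\le C_\eps e^{(\lambda+\eps)(t-s)}$ there.

After $t''=\frac p{\lambda-\eps}\log R+C_\eps$ we have $|\Psi(t,s)|\le C_\eps e^{(\mu+\eps)(t-s)}$. This is clear if $\mu=\Lambda$.
If $\mu=0$ it follows from \eqref{W}, because $c\ne0$ and \eqref{expJ} give $|R^{-p}e^{sJ}c|\ge1$ for $s\ge t''$.

On $[t',t'']$ we have $|\Psi|\le e^{\Lambda(t''-t')}\le C_\eps R^{C\eps}$. Multiplying the three bounds proves \eqref{Psi}.

The difference $\zeta=w-U$ satisfies $|\zeta'-DF(U)\zeta|\lesssim|\zeta|^2+R^{-2\beta}$.
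Let $h(t)$ be the maximum of $|\zeta|/g$ on $[t_1,t]$. As long as $|\zeta|\le R^{-\beta/4}$, variation of constants and \eqref{Psi} give
$$
h(t)\lesssim R^{-2\beta}+R^{-\beta/4}h(t),
$$
since the time interval has length at most $L\log R$. For large $R$ the last term is absorbed. Thus $|\zeta|\lesssim R^{-2\beta}g\le R^{-\beta/2}$,
and the value $R^{-\beta/4}$ is never reached.
\end{proof}

\begin{proof}[Proofs of Theorems~\ref{EXP} and~\ref{WAKE}]
Part a) of Theorem~\ref{EXP} follows from Lemma~\ref{UP} with $\nu<p\sigma$.

Now let $\lambda>0$. Take $L$ as in \eqref{defL}, and take $\eta$ and $C$ from Proposition~\ref{SLOW}. Put $L_j=\min(j\eta/(4M),L)$.
We show by induction that for each $j\ge0$ there exists $R_j$ such that
\begin{equation}\label{ind}
|Au(t,x)|\le C|x|^{-\alpha/2}\qquad\text{for }|x|\ge R_j,\ 0\le t\le L_j\log|x|.
\end{equation}
For $j=0$ this is Proposition~\ref{SLOW}\,a) at $t=0$.

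Assume \eqref{ind}, let $R=|x|$ be large, and let $y\in\mathcal B_x$. Then $L_j\log|y|\ge\bar t:=L_j\log R-1$.
Since $2\beta\le\alpha/2$, the function $w=u(\cdot,y)$ satisfies $|w'-F(w)|\lesssim R^{-2\beta}$ up to time $\bar t$.
By \eqref{early}, \eqref{match}, and Lemma~\ref{SHAD},
$$
|u(t,y)-U(t)|\le R^{-\beta/4}\qquad\text{for }0\le t\le\bar t,\ y\in\mathcal B_x .
$$
So $O_x\le2R^{-\beta/4}$ up to time $\bar t$, while $O_x\le2M$ at all times. Therefore
$$
\int_0^{L_{j+1}\log R}O_x\le2LR^{-\beta/4}\log R+2M\Big(\frac\eta{4M}\log R+1\Big)\le\eta\log R
$$
for large $R$. Proposition~\ref{SLOW}\,a) now gives \eqref{ind} for $j+1$.

After finitely many steps, $L_j=L$. Applying \eqref{early}, \eqref{match}, and Lemma~\ref{SHAD} once more, with $y=x$, we obtain
$$
\big|u(t,x)-\Phi(|x|^{-p}e^{tJ}c)\big|\le|x|^{-\beta/4}\qquad\text{for large }|x|\text{ and }0\le t\le L\log|x|.
$$
For bounded $|x|\geq1$ the same holds up to a constant, because $u$ and $\Phi$ are bounded.
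This is \eqref{profile} with $\delta=\beta/4$ and $\sigma_1=1/L<\sigma_*$.
When $\mu=0$, condition \eqref{defL} allows arbitrarily large $L$, which proves Theorem~\ref{WAKE}.
\end{proof}

\section{The amplitude and the condition on the wake}

\begin{proof}[Proof of Proposition~\ref{GEN}]
Lemma~\ref{UP} holds for data in $X$. Hence \eqref{defc} defines $c(f)$ for every $f\in\mathcal U$, compactly supported or not.
We first note a continuity property:
\begin{equation}\label{cont}
\text{if }f_i,f\in\mathcal U,\ (f_i)\text{ is bounded in }X,\text{ and }f_i\to f\text{ in }L^1,\text{ then }c(f_i)\to c(f).
\end{equation}
Indeed, \eqref{Duh} and Gronwall's lemma in $L^1$ show that the masses converge at each time. The bound \eqref{mass} is uniform in $i$, so
dominated convergence applies. Since convergence in $X$ implies convergence in $L^1$, the set $\{c\ne0\}$ is open.

For density, let $u_0\in\mathcal U\cap C_c^\infty$. Since $\Pi\Gamma\ne0$, after a small perturbation we may assume that $\Pi\Gamma S(0)\ne0$.
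If $c(u_0)\ne0$, we are done. So suppose that $c(u_0)=0$.

We claim that $u(t)\to u_0$ in $X$ as $t\downarrow0$. We have
$$
u(t)-u_0=\int_0^tP_{t-s}*\big(F(u(s))-Au_0\big)\,ds,
$$
and $[Au_0]_0<\infty$ because $u_0$ has compact support. By \eqref{q} and Lemma~\ref{UP}, $[u(t)-u_0]_0\le Ct$ for $t\le1$.
By Lemma~\ref{DER} and \eqref{rough}, each $[u(t)]_k$ is bounded for $t\le1$. Apply \eqref{LK} with orders $k$ and $2k$ on balls of radius $\la x\ra^{1/2}/2$.
It gives $[u(t)-u_0]_k\le C_kt^{1/2}$, which proves the claim.

Thus $u(t)\in\mathcal U$ for small $t>0$, and by \eqref{defc},
$$
c(u(t))=e^{tJ}\Big(c(u_0)-\int_0^te^{-sJ}\Pi\Gamma S(s)\,ds\Big)=-t\,\Pi\Gamma S(0)+o(t)\ne0 .
$$
Multiplication by $\chi_\rho$ is bounded on $X$, uniformly for $\rho\ge1$. For large $\rho$ we have $\chi_\rho u(t)-u_0=\chi_\rho(u(t)-u_0)$.
So, given a neighborhood of $u_0$ in $\mathcal U$, we can fix a small $t$ such that $\chi_\rho u(t)$ lies in it for all large $\rho$.
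By \eqref{cont}, $c(\chi_\rho u(t))\to c(u(t))\ne0$ as $\rho\to\infty$. Since $\chi_\rho u(t)\in C_c^\infty$, the proof is complete.
\end{proof}

\begin{remark}
{\rm
A sign condition removes the need for genericity. Suppose that $J^Te=\lambda e$ for a real vector $e$, and that the function $e\cdot\Gamma u$ is nonnegative
and not identically zero. Then
$$
e\cdot c=\int_0^\infty e^{-\lambda s}\,e\cdot\Gamma S(s)\,ds>0 .
$$
}
\end{remark}

\begin{remark}\label{checkW}
{\rm
Let $\dim E=1$ and $c\ne0$, so that the points $\Phi(z)$ in \eqref{W} form one forward orbit. Suppose that this orbit tends to a set $\mathcal K$ which is either
an equilibrium with no eigenvalue of positive real part, or a periodic orbit with no Floquet multiplier outside the closed unit disc.
Given $\eps>0$, there exists $\tau_0$ such that $|D\varphi_{\tau_0}|<e^{\eps\tau_0}$ on $\mathcal K$, and hence on a neighborhood of $\mathcal K$.
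The orbit spends a bounded time outside this neighborhood, so \eqref{W} follows from the chain rule.

For \eqref{CGL}, the points $\Phi(z)$ with $|z|\ge1$ lie in the annulus $2^{-1/2}\le|\psi|\le1$. In polar coordinates the kinetics is
$r'=r(1-r^2)$, $\phi'=\omega_0-\gamma r^2$. Hence $D\varphi_\tau$ is bounded on the annulus uniformly in $\tau\ge0$, and \eqref{W} holds.
}
\end{remark}

\begin{thebibliography}{99}

\bibitem{An} S.~B. Angenent, \emph{Nonlinear analytic semiflows},
Proc. Roy. Soc. Edinburgh Sect. A 115 (1990), 91--107.

\bibitem{Av} M. Avery, \emph{Front selection in reaction-diffusion systems via diffusive normal forms},
arXiv:2211.11829.

\bibitem{AHS} M. Avery, M. Holzer, A. Scheel, \emph{Selection mechanisms in front invasion},
arXiv:2512.07764.

\bibitem{AS} M. Avery, A. Scheel, \emph{Universal selection of pulled fronts},
Comm. Amer. Math. Soc. 2 (2022), 172--231.

\bibitem{CCR} X. Cabr\'e, A.-C. Coulon, J.-M. Roquejoffre,
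\emph{Propagation in Fisher-KPP type equations with fractional diffusion in periodic media},
C. R. Math. Acad. Sci. Paris 350 (2012), 885--890.

\bibitem{CR} X. Cabr\'e, J.-M. Roquejoffre, \emph{The influence of fractional diffusion in Fisher-KPP equations},
Comm. Math. Phys. 320 (2013), 679--722.

\bibitem{ChY} H. Cheng, R. Yuan, \emph{The spreading property for a prey-predator reaction-diffusion system with fractional diffusion},
Fract. Calc. Appl. Anal. 18 (2015), 565--579.

\bibitem{CY} A.-C. Coulon, M. Yangari,
\emph{Exponential propagation for fractional reaction-diffusion cooperative systems with fast decaying initial conditions},
J. Dynam. Differential Equations 29 (2017), 799--815.

\bibitem{GMV} A.~A. Golovin, B.~J. Matkowsky, V.~A. Volpert,
\emph{Turing pattern formation in the Brusselator model with superdiffusion},
SIAM J. Appl. Math. 69 (2008), 251--272.

\bibitem{GZ} C. Gui, M. Zhao, \emph{Traveling wave solutions of Allen-Cahn equation with a fractional Laplacian},
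Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 32 (2015), 785--812.

\bibitem{Hu} Y. Hu, \emph{Nonlocal Fisher-KPP propagation with heavy tails}, arXiv:2610.30986.

\bibitem{Hun} W. Hunziker, \emph{Distortion analyticity and molecular resonance curves},
Ann. Inst. H. Poincar\'e Phys. Th\'eor. 45 (1986), 339--358.

\bibitem{NNG} Y. Nec, A.~A. Nepomnyashchy, A.~A. Golovin,
\emph{Oscillatory instability in super-diffusive reaction-diffusion systems: fractional amplitude and phase diffusion equations},
arXiv:0712.4056.

\bibitem{Pa} A. Pazy, \emph{Semigroups of Linear Operators and Applications to Partial Differential Equations},
Springer, New York, 1983.

\bibitem{RGSS} R. Rizzo, G. Gambino, V. Sciacca, M. Sammartino,
\emph{Nonclassical Turing instabilities induced by superdiffusive transport in FitzHugh-Nagumo dynamics},
arXiv:2603.03254.

\bibitem{RT} J.-M. Roquejoffre, A. Tarfulea,
\emph{Gradient estimates and symmetrization for Fisher-KPP front propagation with fractional diffusion},
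J. Math. Pures Appl. 108 (2017), 399--424.

\bibitem{vS} W. van Saarloos, \emph{Front propagation into unstable states}, Phys. Rep. 386 (2003), 29--222.

\bibitem{ZZ} Y.~P. Zhang, A. Zlato\v s, \emph{Optimal estimates on the propagation of reactions with fractional diffusion},
arXiv:2105.12800.

\end{thebibliography}

\end{document}
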